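\documentclass[letterpaper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\var}{\varepsilon}
\newcommand{\et}{\widetilde{\varepsilon}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short convergence proof for the monotonic schemes of bilinear Schr\"odinger control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudouin and Salomon proved that the controls generated by the monotonic schemes of quantum optimal control converge to a critical point of the cost functional, and they estimated the rate. We give a simpler proof of both results. The Dyson expansion of the cost has square-integrable kernels, so Parseval's identity turns the high modes of the optimality equation into a contraction on any prescribed ball. One analytic function of finitely many variables then governs the whole sequence, and the classical \L ojasiewicz inequality applies to it. No study of limit points, of the Hessian or of Sobolev regularity is needed. The proof covers every self-adjoint Hamiltonian and square-integrable data.
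\end{abstract}

\section{Introduction}

The design of a laser pulse that steers a quantum system is usually cast as an optimal control problem for the Schr\"odinger equation
\begin{equation}\label{schrod}
i\partial_t\psi=\big(H-\var(t)\mu\big)\psi ,
\end{equation}
where $H$ is the internal Hamiltonian, $\mu$ the dipole operator and $\var$ the amplitude of the pulse. A popular way to solve it is to use the monotonic schemes, introduced in \cite{tannor,zhu} and unified in \cite{maday} (see \cite{morzhin} for a survey). They improve the cost functional $J$ at each step, so the values of $J$ converge. The convergence of the controls is a more delicate matter.

The limit points of these schemes were described in \cite{salomon05}, an abstract Schr\"odinger equation was considered in \cite{IK}, and time-discretized versions were shown to converge in \cite{salomon07,schirmer}. For the continuous problem, convergence of the whole sequence, with a rate and for any penalty parameter, is due to Baudouin and Salomon \cite{BS}. We know of no other proof. Their argument is local. It identifies the limit points and proves that the critical set is compact, using a theorem of Ball, Marsden and Slemrod \cite{BMS}. It then shows that the Hessian of $J$ is a Fredholm operator, and applies the analytic inverse function theorem near each critical point to get a \L ojasiewicz--Simon inequality \cite{simon,jendoubi}. Later versions and applications of that inequality, such as \cite{feehan,scagliotti}, also go through the Hessian.

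Here we replace all of these steps by one contraction on a ball that contains the whole sequence. The only non-elementary result we quote is the finite-dimensional \L ojasiewicz inequality (Theorem~\ref{loja}), which is also the starting point of \cite{BS}.

The idea is easiest to see in a model case. Write
$$J(u)=F(u)-\alpha\|u\|^2,\qquad \nabla J(u)=2\alpha\big(G(u)-u\big),$$
and suppose that $F$ is an analytic function of finitely many Fourier coefficients of the control $u$. Let $P$ be the projection onto the span $E$ of the corresponding modes, and let $Q=I-P$. Then $QG=0$, so that $2\alpha Qu=-Q\nabla J(u)$ and
$$|J(u)-J(Pu)|\le\frac{1}{4\alpha}\|\nabla J(u)\|^2,\qquad \|\nabla (J|_E)(Pu)\|\le\|\nabla J(u)\|.$$
An error that is quadratic in the gradient is harmless in the \L ojasiewicz inequality, which therefore passes from $J|_E$ to $J$. For the Schr\"odinger equation, $QG$ need not vanish. But the Dyson expansion shows that it is a contraction on any given ball once $E$ is large enough, and it suffices to replace $E$ by a graph over $E$.

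Several ingredients are borrowed. The monotonicity computation is that of \cite{maday} (see also \cite{ST}), and the plan of combining it with a gradient estimate and a \L ojasiewicz inequality is that of \cite{salomon07,BS}. The final summation and the derivation of rates are standard \cite{AMA,AB}. Integral power series, and the splitting of a kernel into a finite-rank part and a small part, go back to Schmidt \cite{schmidt}. The elimination of high modes is the method of Cesari \cite{cesari} and Amann \cite{amann}, and our comparison of $J$ with the reduced function follows the pattern of \cite{simon,jendoubi}. The Dyson expansion is a familiar tool in bilinear control, see e.g.\ \cite{BCC}. What we add is the observation that it yields the reduction on a whole ball at once, so that the limit points need not be located beforehand.

Section~\ref{sec2} deals with the state equation and Section~\ref{sec3} sets up the optimization problem. Section~\ref{sec4} gives the gradient of $J$ and the contraction estimate, from which the \L ojasiewicz inequality is derived in Section~\ref{sec5}. The scheme is introduced in Section~\ref{sec6}. Its convergence and its rate are established in Sections~\ref{sec7} and~\ref{sec8}.

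In all that follows, $T>0$ and $\cH$ is a complex Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, antilinear in the first variable. We write $y\cdot z=\operatorname{Re}\langle y,z\rangle$. The operator $H$ is self-adjoint on $\cH$, and $\mu$ is bounded and self-adjoint. Controls belong to the real space $L^2(0,T)$, with scalar product $(\cdot,\cdot)$. The symbol $\|\cdot\|$ denotes $L^2$ norms of functions of time, as well as operator norms. We set $L=\sqrt T\,\|\mu\|$.

\section{Preliminary results on the state equation}\label{sec2}

We work in the interaction picture. The operators
$$B(t)=i\,e^{itH}\mu\,e^{-itH}$$
are skew-adjoint, have norm $\|\mu\|$ and are strongly continuous in $t$. As usual, $\psi$ is called a solution of \eqref{schrod} with control $u$ if it satisfies Duhamel's formula. This means that $y(t)=e^{itH}\psi(t)$ is continuous and solves, in integral form,
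\begin{equation}\label{ode}
y'=u(t)B(t)y .
\end{equation}
We then say that $y$ is \emph{driven by} $u$. If $z(t)=e^{itH}\chi(t)$, we have
\begin{equation}\label{dict}
-\operatorname{Im}\langle\chi,\mu\psi\rangle=z\cdot By=-\,y\cdot Bz .
\end{equation}
The first lemma covers both \eqref{ode}, for $\zeta=0$, and the nonlinear equations of the scheme.

\begin{lemma}\label{exist}
Let $f\in L^2(0,T)$, $\zeta\in C([0,T];\cH)$ and $s\in[0,T]$. For any prescribed value $y(s)\in\cH$, the equation $y'=(f+\zeta\cdot By)\,By$ has a unique solution on $[0,T]$, and $|y|$ is constant.
\end{lemma}

\begin{proof}
On each ball of $\cH$ the right-hand side is bounded and Lipschitz in $y$, with constants of the form $c(1+|f(t)|)$, which are integrable in $t$. Picard's iteration gives a unique local solution, on an interval whose length is bounded below in terms of the norm of the datum. This norm is conserved because $y\cdot By=0$, so finitely many steps cover $[0,T]$.
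\end{proof}

\begin{lemma}\label{pair}
Let $y$ be driven by $u$ and $z$ by $v$. For all $s,t\in[0,T]$,
\begin{align}
z(t)\cdot y(t)-z(s)\cdot y(s)&=\int_s^t(u-v)\,z\cdot By,\label{duality}\\
|y(t)-z(t)|&\le|y(s)-z(s)|+L\,|y(s)|\,\|u-v\|.\label{stab}
\end{align}
\end{lemma}

\begin{proof}
Since $B$ is skew-adjoint, $(z\cdot y)'=(u-v)\,z\cdot By$, which is \eqref{duality}. Now let $\zeta$ be driven by $v$ with $\zeta(t)=y(t)-z(t)$. Applying \eqref{duality} to the pairs $(y,\zeta)$ and $(z,\zeta)$ and subtracting gives
$$|\zeta(t)|^2=\zeta(s)\cdot\big(y(s)-z(s)\big)+\int_s^t(u-v)\,\zeta\cdot By .$$
As $|\zeta|$ and $|y|$ are constant, \eqref{stab} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The optimization problem}\label{sec3}

Fix $\alpha>0$, a unit vector $\psi_0\in\cH$ and a bounded self-adjoint operator $O\ge0$ on $\cH$. The functional to be maximized is
$$J(u)=F(u)-\alpha\int_0^Tu^2,\qquad F(u)=\langle\psi(T),O\psi(T)\rangle,$$
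where $\psi$ solves \eqref{schrod} with control $u$ and $\psi(0)=\psi_0$.

\begin{remark}
The setting of \cite{BS} is the case $\cH=L^2(\bbR^3,\bbC)$, $H=-\Delta+V$, with real $V,\mu\in W^{2,\infty}$, $\psi_0\in H^2$, and $O$ bounded on $H^2$ as well as on $L^2$. The $H^2$ solutions used there satisfy Duhamel's formula, so by uniqueness they coincide with ours. Conversely, $B(t)$ is then uniformly bounded and strongly continuous on $H^2$, so Picard's iteration for \eqref{ode} converges in $C([0,T];H^2)$ for data in $H^2$. This regularity plays no role below.
\end{remark}

Put $C=e^{iTH}Oe^{-iTH}$. Let $y_u$ be driven by $u$ with $y_u(0)=\psi_0$, so that $F(u)=y_u(T)\cdot Cy_u(T)$. Let the adjoint state $z_{u,v}$ be driven by a second control $v$, with $z_{u,v}(T)=Cy_u(T)$. We set
$$g(u,v)=\frac1\alpha\,z_{u,v}\cdot By_u,\qquad G(u)=g(u,u),\qquad \kappa=\frac{T\|\mu\|^2\|O\|}{\alpha}.$$
We have $|y_u|=1$ and $|z_{u,v}|\le\|O\|$. By \eqref{stab}, with $s=0$ and then with $s=T$, we get at all times
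\begin{equation}\label{lipstates}
|y_u-y_{\bar u}|\le L\|u-\bar u\|,\qquad
|z_{u,v}-z_{\bar u,\bar v}|\le L\|O\|\big(\|u-\bar u\|+\|v-\bar v\|\big).
\end{equation}
Consequently,
\begin{equation}\label{lipg}
\|g(u,v)-g(\bar u,\bar v)\|\le\kappa\big(2\|u-\bar u\|+\|v-\bar v\|\big).
\end{equation}

\section{Properties of the cost functional}\label{sec4}

\subsection{Increments and gradient}

One identity gives the gradient of $J$ and, later, the monotonicity of the scheme.

\begin{lemma}\label{grad}
For any controls $u,v,w$, with $h=y_w(T)-y_u(T)$,
\begin{equation}\label{incr}
F(w)-F(u)=h\cdot Ch+2\int_0^T(w-v)\,z_{u,v}\cdot By_w+2\alpha\big(v-u,\,g(u,v)\big).
\end{equation}
The functional $J$ is differentiable, and $\nabla J(u)=2\alpha(G(u)-u)$ is Lipschitz in $u$ with constant $\Lambda=2\alpha(1+3\kappa)$.
\end{lemma}

\begin{proof}
We have $F(w)-F(u)=h\cdot Ch+2z_{u,v}(T)\cdot h$. Apply \eqref{duality} on $[0,T]$ to the pairs $(y_w,z_{u,v})$ and $(y_u,z_{u,v})$ and subtract. The terms at $t=0$ cancel, and we obtain \eqref{incr}. For $v=u$, \eqref{incr} and \eqref{lipstates} give
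$$F(w)-F(u)=2\alpha\big(w-u,G(u)\big)+O(\|w-u\|^2).$$
The Lipschitz constant comes from \eqref{lipg}.
\end{proof}

\subsection{Dyson expansion and high modes}

The next lemma is the key to the proof. Let $X=L^2(0,T;\bbC)$ be the space of complex controls.

\begin{lemma}\label{high}
The maps $J$ and $G$ extend holomorphically to $X$. For every $\rho\ge1$ there is a finite-dimensional space $E$ of real controls such that the orthogonal projection $Q$ of $X$ onto $E^\perp$ satisfies
\begin{equation}\label{contr}
\|QG(u)\|\le\tfrac12,\qquad\|QG(u)-QG(w)\|\le\tfrac12\|u-w\|
\end{equation}
for all $u,w\in X$ of norm at most $\rho$.
\end{lemma}

\begin{proof}
Write $u^{\otimes n}(t_1,\dots,t_n)=u(t_1)\cdots u(t_n)$, with $u^{\otimes0}=1$. Iterating the integral form of \eqref{ode} gives the Dyson series
$$y_u(T)=\sum_{p\ge0}\int_{(0,T)^p}Y_p\,u^{\otimes p},\qquad
Y_p=\mathbf 1_{\{t_1>\dots>t_p\}}\,B(t_1)\cdots B(t_p)\psi_0 .$$
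The simplex has volume $T^p/p!$, so $\|Y_p\|\le L^p/\sqrt{p!}$. Hence
\begin{equation}\label{series}
F(u)=\sum_{n\ge0}\int_{(0,T)^n}K_n\,u^{\otimes n},
\end{equation}
where the real kernel $K_n$ is the symmetrization of $\sum_{p+q=n}Y_p(t_1,\dots,t_p)\cdot CY_q(t_{p+1},\dots,t_n)$. For every $r>0$,
$$\sum_{n\ge0}\|K_n\|\,r^n\le\|O\|\Big(\sum_{p\ge0}\frac{(Lr)^p}{\sqrt{p!}}\Big)^2<\infty .$$
We may therefore differentiate \eqref{series} term by term. Since $\nabla F=2\alpha G$, this gives
$$G(u)=\sum_{n\ge0}A_nu^{\otimes n},$$
where $A_n:L^2((0,T)^n)\to L^2(0,T)$ is the Hilbert--Schmidt operator with kernel $\frac{n+1}{2\alpha}K_{n+1}$, and $\sum_n\|A_n\|_{\HS}\,r^n<\infty$ for every $r$. The series for $F$ and $G$ consist of continuous polynomials and converge uniformly on the balls of $X$. Together with the polynomial $\alpha\int_0^Tu^2$, they define the holomorphic extensions.

Let $(\varphi_j)_{j\ge1}$ be a real orthonormal basis of $L^2(0,T)$, and let $Q_N$ be the projection onto the orthogonal complement of $\varphi_1,\dots,\varphi_N$. By Parseval's identity, for each $n$,
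$$\|Q_NA_n\|_{\HS}^2=\sum_{j>N}\|A_n^*\varphi_j\|^2$$
decreases to $0$ as $N\to\infty$. By dominated convergence we can choose $N$ such that
$$\sum_{n\ge0}(n+1)\,\rho^n\,\|Q_NA_n\|_{\HS}\le\tfrac12 .$$
On the ball of radius $\rho$ we have $\|u^{\otimes n}\|\le\rho^n$ and $\|u^{\otimes n}-w^{\otimes n}\|\le n\rho^{n-1}\|u-w\|$. Thus \eqref{contr} holds with $E=\operatorname{span}_\bbR(\varphi_1,\dots,\varphi_N)$.
\end{proof}

\section{\L ojasiewicz inequality on bounded sets}\label{sec5}

We use the following classical result \cite{loja,loja2}.

\begin{theorem}[\L ojasiewicz]\label{loja}
Let $\Gamma$ be a real analytic function near a point $x_0$ of a finite-dimensional Euclidean space. There are $\theta\in(0,\frac12]$ and $c>0$ such that $|\Gamma(x)-\Gamma(x_0)|^{1-\theta}\le c\,\|\nabla\Gamma(x)\|$ for all $x$ in a neighborhood of $x_0$.
\end{theorem}

The contraction of Lemma~\ref{high} provides a function $\Gamma$ to which it can be applied.

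\begin{lemma}\label{reduc}
Let $R>0$. There are a finite-dimensional space $E\subset L^2(0,T)$ with orthogonal projection $P$, a real analytic function $\Gamma$ on $\{x\in E:\|x\|<R+\frac12\}$, and $M>0$ such that every control with $\|u\|\le R$ satisfies
\begin{equation}\label{compare}
|J(u)-\Gamma(Pu)|\le M\|\nabla J(u)\|^2,\qquad\|\nabla\Gamma(Pu)\|\le M\|\nabla J(u)\| .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{high} with $\rho=R+1$. For $x\in E+iE$ with $\|x\|<R+\frac12$, the map $w\mapsto x+QG(w)$ sends the closed ball of radius $\rho$ in $X$ into itself and is $\frac12$-Lipschitz there. Its fixed point
$$W(x)=x+QG(W(x))$$
is $2$-Lipschitz in $x$. The Picard iterates starting from $0$ are holomorphic in $x$, are real for real $x$, and converge uniformly. So $W$ is holomorphic and real on $E$, and $\Gamma=J\circ W$ is real analytic on $\{x\in E:\|x\|<R+\frac12\}$.

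Now let $\|u\|\le R$ and $w=W(Pu)$. Then
$$u-w=Q\big(u-G(u)\big)+\big(QG(u)-QG(w)\big),$$
and \eqref{contr} yields
$$\|u-w\|\le2\|u-G(u)\|=\frac1\alpha\|\nabla J(u)\| .$$
On the segment $[u,w]$, the norm of $\nabla J$ is therefore at most $(1+\Lambda/\alpha)\|\nabla J(u)\|$. Since $\Gamma(Pu)=J(w)$ and $\|\nabla\Gamma(Pu)\|\le2\|\nabla J(w)\|$, we get \eqref{compare} with $M=(1+\Lambda/\alpha)\max(2,1/\alpha)$.
\end{proof}

\begin{lemma}\label{lojaJ}
Let $R>0$ and $\ell\in\bbR$. There are $\theta\in(0,\frac12]$ and $c,\sigma>0$ such that
\begin{equation}\label{LJ}
|J(u)-\ell|^{1-\theta}\le c\,\|\nabla J(u)\|
\end{equation}
whenever $\|u\|\le R$ and $|J(u)-\ell|\le\sigma$.
\end{lemma}

\begin{proof}
Take $E,\Gamma,M$ from Lemma~\ref{reduc}, and let $D=\{x\in E:\|x\|\le R\}$. Cover the compact set $D\cap\{\Gamma=\ell\}$ by finitely many open neighborhoods given by Theorem~\ref{loja}. Let $\theta$ be the smallest exponent and $c_0$ the largest constant (take $\theta=\frac12$ and $c_0=1$ if this set is empty). On the rest of $D$, $|\Gamma-\ell|$ is bounded away from $0$. So there is $\sigma\in(0,\frac12]$ such that
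$$|\Gamma(x)-\ell|^{1-\theta}\le c_0\|\nabla\Gamma(x)\|\qquad\text{if }x\in D\text{ and }|\Gamma(x)-\ell|\le2\sigma .$$
Let $u$ be as in the statement and put $\gamma=\|\nabla J(u)\|$. If $M\gamma^2>\sigma$, then $|J(u)-\ell|^{1-\theta}\le\sqrt\sigma\le\sqrt M\gamma$. Otherwise $|\Gamma(Pu)-\ell|\le2\sigma$ by \eqref{compare}, and
$$|J(u)-\ell|^{1-\theta}\le|\Gamma(Pu)-\ell|^{1-\theta}+(M\gamma^2)^{1-\theta}\le(c_0M+\sqrt M)\,\gamma ,$$
because $M\gamma^2\le1$ and $\frac12\le1-\theta<1$.
\end{proof}

\section{The monotonic sequence}\label{sec6}

\subsection{Definition}

Let $\delta,\eta\in(0,2)$. Start from any $\et^0\in L^2(0,T)$ and $\chi^0\in C([0,T];\cH)$; this includes the initialization used in \cite{BS}. For $k\ge1$, the scheme of Maday and Turinici \cite{maday} reads
\begin{align}
&i\partial_t\psi^k=(H-\var^k\mu)\psi^k,\qquad\psi^k(0)=\psi_0,\label{algo1}\\
&\var^k=(1-\delta)\et^{k-1}-\frac\delta\alpha\operatorname{Im}\langle\chi^{k-1},\mu\psi^k\rangle,\label{algo2}\\
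&i\partial_t\chi^k=(H-\et^k\mu)\chi^k,\qquad\chi^k(T)=O\psi^k(T),\label{algo3}\\
&\et^k=(1-\eta)\var^k-\frac\eta\alpha\operatorname{Im}\langle\chi^k,\mu\psi^k\rangle.\label{algo4}
\end{align}
By \eqref{dict}, each of the systems \eqref{algo1}--\eqref{algo2} and \eqref{algo3}--\eqref{algo4} becomes, in the interaction picture, an equation of the type in Lemma~\ref{exist}. The sequence is thus uniquely defined, and $\var^k,\et^k\in L^2(0,T)$.

\subsection{Two estimates}

We measure the $k$-th step by
$$d_k=\|\var^{k+1}-\et^k\|+\|\et^k-\var^k\| .$$

\begin{lemma}\label{two}
There are $c_1,c_2>0$ such that, for all $k\ge1$,
\begin{equation}\label{descent}
J(\var^{k+1})-J(\var^k)\ge c_1d_k^2,\qquad\|\nabla J(\var^k)\|\le c_2d_k .
\end{equation}
\end{lemma}

\begin{proof}
Put $(u,v,w)=(\var^k,\et^k,\var^{k+1})$, $a=w-v$ and $b=v-u$. By \eqref{dict}, the updates of $\var^{k+1}$ and $\et^k$ say that
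\begin{equation}\label{updates}
\frac1\alpha\,z_{u,v}\cdot By_w=v+\frac a\delta,\qquad g(u,v)=u+\frac b\eta .
\end{equation}
Insert this in \eqref{incr}, use $C\ge0$, and subtract $\alpha$ times the identity
$$\|w\|^2-\|u\|^2=2(a,v)+\|a\|^2+2(b,u)+\|b\|^2 .$$
The result is
$$J(w)-J(u)\ge\alpha\Big(\frac2\delta-1\Big)\|a\|^2+\alpha\Big(\frac2\eta-1\Big)\|b\|^2 ,$$
which gives the first estimate with $c_1=\alpha\big(\frac1{\max(\delta,\eta)}-\frac12\big)$. Next, $G(u)-u=g(u,u)-g(u,v)+b/\eta$, so \eqref{lipg} gives the second with $c_2=2\alpha(\kappa+1/\eta)$.
\end{proof}

\section{Convergence of the sequence}\label{sec7}

We can now prove the main result, which contains Theorem~2 of \cite{BS}.

\begin{theorem}\label{main}
For all $\alpha>0$ and $\delta,\eta\in(0,2)$, the sequences $(\var^k)$ and $(\et^k)$ defined by \eqref{algo1}--\eqref{algo4} converge in $L^2(0,T)$ to the same critical point $\var^\infty$ of $J$. Moreover $\sum_kd_k<\infty$.
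\end{theorem}

\begin{proof}
By Lemma~\ref{two},
$$J(\var^1)\le J(\var^k)\le\|O\|-\alpha\|\var^k\|^2 .$$
So $(\var^k)$ is bounded and $J(\var^k)$ increases to a finite limit $\ell$. Put $r_k=\ell-J(\var^k)$. Lemmas~\ref{lojaJ} and~\ref{two} provide $\theta\in(0,\frac12]$, $c_3>0$ and $k_0$ such that
\begin{equation}\label{both}
r_k-r_{k+1}\ge c_1d_k^2,\qquad r_k^{1-\theta}\le c_3d_k\qquad(k\ge k_0).
\end{equation}
If $r_k>0$, the concavity of $s\mapsto s^\theta$ gives
$$r_k^\theta-r_{k+1}^\theta\ge\theta\,\frac{r_k-r_{k+1}}{r_k^{1-\theta}}\ge\frac{\theta c_1}{c_3}\,d_k .$$
If $r_k=0$, then $r_{k+1}=d_k=0$, and the inequality between the outer terms still holds. Summing, we find
\begin{equation}\label{tail}
\sum_{j\ge k}d_j\le\frac{c_3}{\theta c_1}\,r_k^\theta\qquad(k\ge k_0).
\end{equation}
Hence $\var^1,\et^1,\var^2,\et^2,\dots$ is a Cauchy sequence. Its limit is critical because $\nabla J$ is continuous and $\|\nabla J(\var^k)\|\le c_2d_k\to0$.
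\end{proof}

\begin{remark}
If $\et^0\in L^\infty(0,T)$, all the iterates are bounded functions and the convergence also holds in $L^\infty(0,T)$. Indeed, by \eqref{lipstates}, the left-hand sides in \eqref{updates} tend uniformly to $G(\var^\infty)=\var^\infty$. Therefore
$$\var^{k+1}-\var^\infty=(1-\delta)(1-\eta)(\var^k-\var^\infty)+o(1)\quad\text{in }L^\infty(0,T),$$
and $|(1-\delta)(1-\eta)|<1$.
\end{remark}

\begin{remark}
The value $\eta=0$, which for $\delta=1$ is the Krotov scheme of \cite{tannor}, can also be allowed. In the proof of Lemma~\ref{two} we then have $v=u$, and the terms in $b$ disappear. Moreover $G(u)-u=a/\delta+\alpha^{-1}z_{u,u}\cdot B(y_u-y_w)$, so \eqref{descent} holds with $c_2=2\alpha(\kappa+1/\delta)$. Nothing else changes.
\end{remark}

\section{Rate of convergence}\label{sec8}

The same inequalities give the rates of Theorem~3 of \cite{BS}. Call $\theta\in(0,\frac12]$ a \emph{\L ojasiewicz exponent} at $\var^\infty$ if \eqref{LJ} holds near $\var^\infty$ with $\ell=J(\var^\infty)$ and some $c>0$. Such an exponent exists by Lemma~\ref{lojaJ}.

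\begin{theorem}\label{rate}
Let $\theta$ be any \L ojasiewicz exponent at $\var^\infty$. There are $c,\tau>0$ such that, for all $k\ge1$,
$$\|\var^k-\var^\infty\|\le
\begin{cases}
c\,k^{-\theta/(1-2\theta)}&\text{if }\theta<\frac12,\\[2pt]
c\,e^{-\tau k}&\text{if }\theta=\frac12 .
\end{cases}$$
\end{theorem}

\begin{proof}
Since $\var^k\to\var^\infty$, the estimates \eqref{both}, and hence \eqref{tail}, hold with this $\theta$ for suitable $c_3$ and $k_0$. In particular $\|\var^k-\var^\infty\|=O(r_k^\theta)$. If some $r_k$ vanishes, the sequence is eventually constant, so we may assume that all $r_k$ are positive. With $\nu=c_1/c_3^2$, \eqref{both} gives
$$r_k-r_{k+1}\ge\nu\,r_k^{2-2\theta}\qquad(k\ge k_0).$$
If $\theta=\frac12$, then $r_{k+1}\le e^{-\nu}r_k$, and the claim holds with $\tau=\nu/2$. If $\theta<\frac12$, put $\beta=1-2\theta$. By the convexity of $s\mapsto s^{-\beta}$,
$$r_{k+1}^{-\beta}-r_k^{-\beta}\ge\beta\,r_k^{-\beta-1}(r_k-r_{k+1})\ge\beta\nu .$$
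Thus $r_k\le\big(\beta\nu(k-k_0)\big)^{-1/\beta}$ for $k>k_0$, and the claim follows.
\end{proof}

\begin{remark}
Suppose that $\alpha>3T\|\mu\|^2\|O\|$, that is, $m=2\alpha(1-3\kappa)>0$. By \eqref{lipg},
$$\big(\nabla J(u)-\nabla J(w),u-w\big)\le-m\|u-w\|^2 .$$
So $J$ is strongly concave, and $\var^\infty$ is its only critical point and its maximizer. Moreover
$$0\le J(\var^\infty)-J(u)\le\big(\nabla J(u),\var^\infty-u\big)\le\frac1m\|\nabla J(u)\|^2 .$$
Hence $\theta=\frac12$ is an exponent and the convergence is geometric. These conclusions are obtained in \cite{BS} for $\alpha>6T\|\mu\|^2\|O\|$.
\end{remark}

\end{document}
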